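\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[bookmarks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\al}[1]{\mathcal{#1}}
\newcommand{\sr}[1]{\mathscr{#1}}
\newcommand{\ak}[1]{\mathfrak{#1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Galois group of the Prym cover]{The Galois group of the Prym cover for anti-invariant vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

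\begin{abstract}
Zelaci proved that the moduli space of anti-invariant vector bundles on a curve with an involution is dominated by the Prym variety of a general spectral curve. We compute the degree of this map and prove that, in rank at least $3$, its Galois group is the full symmetric group. For the Galois group we assume that the curve has genus at least $4$ and, for alternating bundles, that the quotient has genus at least $2$. The same proof determines the Galois group of the map of Beauville, Narasimhan and Ramanan in every genus $g\geqslant2$, every rank $r\geqslant3$ and every degree.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A cotangent vector to the moduli space of stable bundles on a complex curve is a Higgs field. Hitchin \cite{H} discovered that the characteristic polynomial of this field makes the cotangent bundle an integrable system. The Higgs bundles with a fixed general characteristic polynomial are the direct images of line bundles on a spectral curve, and Beauville, Narasimhan and Ramanan \cite{BNR} showed that a general stable bundle is such a direct image. So the moduli space has a generically finite cover by a Jacobian.

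Now let $\pi:X\ra Y$ be a double cover of smooth projective curves, with involution $\sigma$. An \emph{anti-invariant} bundle of rank $r$ is a bundle $E$ on $X$ with an isomorphism $\psi:\sigma^*E\ra E^*$ such that $\sigma^*\psi=\pm\,^t\psi$. We consider three cases.
\begin{itemize}
\item The \emph{symmetric} case: $X$ is connected, $g_X\geqslant2$, and the sign is $+$.
\item The \emph{alternating} case: $X$ is connected, $g_X\geqslant2$, $\pi$ is ramified, $r$ is even, and the sign is $-$.
\item The \emph{split} case: $X=Y\sqcup Y$ and $g_Y\geqslant2$. Here $E=(F,F^*)$ for a bundle $F$ on $Y$ of any degree, and stability refers to $F$. This is the situation of \cite{BNR}.
\end{itemize}
For an \'etale cover the two signs are exchanged by tensoring with a line bundle, so this list omits nothing. Let $R\subset X$ and $B\subset Y$ be the ramification and branch divisors, of degree $2n$. Write $\pi_*\al O_X=\al O_Y\oplus\Delta^{-1}$ and $\Lambda=K_Y\otimes\Delta$.

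Let $\al U$ be a connected component of the moduli space of stable anti-invariant bundles. Let $W$ be the Hitchin base, denoted $W^{\sigma,\pm}$ in \cite{Z}, and let $\sr H_E:T_E^*\al U\ra W$ be the Hitchin map at $E$. We call $s\in W$ \emph{regular} if its spectral curve is smooth. In the alternating case we ask instead that its only singularities be $r/2$ nodes over each point of $R$. For regular $s$, let $q:\hat X_s\ra X$ be the normalised spectral cover. The involution lifts to $\hat X_s$, and direct image defines a rational map
$$q_*:\al P_s\dashrightarrow\al U$$
on a translate of the Prym variety of this lift. The main theorem of Zelaci \cite[Theorems 1.1 and 1.2]{Z} says that $q_*$ is dominant for general $s$.

The subject of this paper is the structure of this cover. Put
$$w_i=\begin{cases}(2i-1)(g_Y-1)+(i-2)n&\text{in the alternating case, if } i>r/2,\\ (2i-1)(g_Y-1)+in&\text{otherwise,}\end{cases}$$
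and
$$N=\prod_{i=2}^r i^{\,w_i}.$$
In the alternating case we always assume
\begin{equation}\label{van}
H^1(Y,\Lambda^i(-B))=0\quad\text{for } r/2<i\leqslant r,
\end{equation}
which is automatic if $g_Y\geqslant2$ or $r\geqslant8$. Let $\al U^{vs}\subset\al U$ be the open set of \emph{very stable} bundles, those with no nonzero nilpotent field in $T_E^*\al U$. The degree is easily found.

\begin{theo}\label{degree}
The map $\Pi:T^*\al U^{vs}\ra\al U^{vs}\times W$ is finite and flat of degree $N$. For every regular $s$, the map $q_*$ is finite and flat of degree $N$ over $\al U^{vs}$.
\end{theo}

Our main result says that the $N$ line bundles with a given direct image are permuted in all possible ways.

\begin{theo}\label{main}
Let $r\geqslant3$. If $X$ is connected, assume $g_X\geqslant4$. In the alternating case, assume also $g_Y\geqslant2$.
\begin{enumerate}
\item For general $E\in\al U$, the ramification divisor of $\sr H_E$ is reduced and irreducible, and it maps birationally onto the branch divisor. The Galois group of $\sr H_E$ is the symmetric group $\ak S_N$.
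\item For general $s\in W$, the Galois group of $q_*:\al P_s\dashrightarrow\al U$ is $\ak S_N$.
\end{enumerate}
\end{theo}
Here the Galois group is the monodromy group over a dense open set where the map is a covering. In particular $q_*$ does not factor into two rational maps of degree greater than one. The split case gives the following.

\begin{coro}\label{classical}
Let $Y$ be any curve of genus $g\geqslant2$, let $r\geqslant3$, and let $S\ra Y$ be a general spectral cover of degree $r$ in the total space of $K_Y$. For every integer $e$, the direct image map
$$\Pic^{e+r(r-1)(g-1)}(S)\dashrightarrow\al U_Y(r,e)$$
has Galois group the symmetric group on $2^{3g-3}3^{5g-5}\cdots r^{(2r-1)(g-1)}$ letters. The same holds for its restriction over the bundles with a fixed determinant.
\end{coro}

\begin{rema}
\begin{enumerate}
\item The condition $r\geqslant3$ is needed, since in rank two $\phi\mapsto\tr\phi-\phi$ is a deck transformation. One cannot allow every regular $s$ in Theorem \ref{main} either, since for $s=(0,\dots,0,s_r)$ the $r$-th roots of unity act by deck transformations.
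\item Some restriction is also needed in the alternating case. In Appendix B we show that the conclusion is false for $(g_Y,n,r)=(0,5,4)$. We do not determine the Galois group for connected $X$ of genus $2$ or $3$, nor in the alternating case with $g_Y\leqslant1$.
\end{enumerate}
\end{rema}

The degree in the split case goes back to \cite[\S5]{BNR}, and Theorem \ref{degree} is an adaptation of that computation. The closest predecessor of Theorem \ref{main} that we know is a note of Teleman \cite{T}. He showed that for ordinary bundles of rank two, in genus at least $3$, the direct image map is generically simply branched along an irreducible divisor. We know of no earlier determination of the Galois group in higher rank, even in the split case.

Several other works are related. Theta functions on spaces of anti-invariant bundles are studied in \cite{Z2} and \cite{BBMP}, and the integrability of parahoric Hitchin systems in \cite{BKV}. Wilson \cite{W} considers the monodromy of maximal line subbundles in rank two. Our proof uses the critical locus of the Hitchin map, studied by Hitchin \cite{H2}, and the Hecke lines in singular Hitchin fibres, studied by Hwang and Ramanan \cite{HR}. Its local computations take place at direct images from a cyclic \'etale cover. These are the bundles used in \cite[Appendix A]{Z} to produce stable anti-invariant bundles.\\

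\textbf{Plan of the paper.} Section 2 collects known results and proves Theorem \ref{degree}. In Section 3 we compute the leading term of the Jacobian of the Hitchin map at certain very degenerate Higgs bundles. In Section 4 we deduce that the ramification divisor is irreducible. Section 5 shows that the local monodromy is a transposition and proves Theorem \ref{main}.

\section{Preliminaries}
\subsection{Anti-invariant Higgs bundles}
We use the letter $\sigma$ for all lifts of the involution. It acts on $K_X$ by pulling back forms, and on $\End E$ by minus the adjoint with respect to $\psi$. Put
$$\ad_0E=(\pi_*\End_0E)^\sigma,\qquad V_E=H^0(X,\End_0E\otimes K_X)^\sigma=H^1(Y,\ad_0E)^*,$$
where $\End_0$ denotes traceless endomorphisms. For $s\in\bigoplus_{i=1}^rH^0(Y,\Lambda^i)$, write $P_s=\lambda^r+s_1\lambda^{r-1}+\dots+s_r$. The base $W$ is the whole of this direct sum, except in the alternating case. There it consists of those $s$ for which $P_s$ is a square at each point of $R$.

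We use the following results of \cite[\S\S3, 4]{Z}. In the split case (1) and (2) are due to Hitchin \cite{H} and Laumon \cite{L}.
\begin{enumerate}
\item For $E\in\al U$ we have $T_E^*\al U=H^0(Y,\Lambda)\oplus V_E$, and $V_E$ has dimension $d=\sum_{i=2}^rw_i$. The characteristic polynomial maps $T_E^*\al U$ to $W$.
\item The open set $\al U^{vs}$ is dense in $\al U$.
\item For connected $X$, the moduli space has at most two components. It has at most one in the ramified symmetric case.
\end{enumerate}

\begin{lemm}\label{base}
There is a $\bb C^*$-equivariant isomorphism $W\cong\bigoplus_{i=1}^rW_i$, where $W_i$ has weight $i$. Here $W_i=H^0(Y,\Lambda^i(-B))$ in the alternating case with $i>r/2$, and $W_i=H^0(Y,\Lambda^i)$ otherwise. For $i\geqslant2$ we have $\dim W_i=w_i$.
\end{lemm}
\begin{proof}
In the alternating case, write $P_s=Q^2+F$ with $Q$ monic of degree $r/2$ and $\deg F<r/2$. This expression is unique, and $Q$ is determined by $s_1,\dots,s_{r/2}$. The polynomial $P_s$ is a square at a point exactly when $F$ vanishes there. So $s_1,\dots,s_{r/2}$ and the coefficients of $F$ are the required coordinates. The dimensions follow from Riemann--Roch and \eqref{van}.
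\end{proof}

Let $A=\bigoplus_{i\geqslant2}W_i$ be the locus $s_1=0$, and let $h_E:V_E\ra A$ be the restriction of $\sr H_E$. Translating $\lambda$ identifies $\sr H_E$ with the product of $h_E$ and the identity of $W_1$. So it is enough to study $h_E$.

\begin{proof}[Proof of Theorem \ref{degree}]
For very stable $E$, the components of $h_E$ are $d$ homogeneous polynomials in $d$ variables whose only common zero is the origin. By the graded Nakayama lemma $\Pi$ is finite. It is flat because its source and target are smooth of the same dimension, and its degree is $N$ by B\'ezout's theorem.

Let $s$ be regular. The variety $\al P_s$ parametrises the line bundles $L$ on $\hat X_s$ with an isomorphism $\sigma^*L\cong L^{-1}\otimes K_{\hat X_s/X}$ of the given sign. We must identify the scheme-theoretic fibre of $T^*\al U$ over $s$ with an open subscheme of $\al P_s$. For a smooth spectral curve this is the correspondence of \cite[\S3]{BNR}, which holds in families, together with duality for $q$.

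In the alternating case, let $t$ be a coordinate at $p\in R$. With the notation of Lemma \ref{base}, $t^2$ divides $F$, and the normalisation is obtained by adjoining $Q(\lambda)/t$. The matrix $\phi(p)$ is self-adjoint for a symplectic form, so $Q(\phi)$ vanishes at $p$ by the Pfaffian Cayley--Hamilton identity. Thus $Q(\phi)/t$ acts on $E$, also in families, and the same correspondence applies to $\hat X_s$.
\end{proof}

\subsection{Results used in the proof}\label{tools}
Let $r\geqslant3$, and let $\al G$ be the group scheme over $Y$ of isometries of determinant one of an anti-invariant bundle. It is parahoric, with simply connected and absolutely almost simple generic fibre. Its fibres are $\mathrm{SL}_r$ or extensions of $\mathrm{SO}_r$ or $\mathrm{Sp}_r$ by a unipotent group, so they have no characters. Heinloth's theorems \cite[Theorems 2 and 3]{He} therefore give the following (see also \cite{Z2}).

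\begin{theo}\label{pic}
The stack $\Bun_{\al G}$ is smooth and connected, and $\Pic(\Bun_{\al G})\cong\bb Z$.
\end{theo}

We also need a bound of Debarre and Fahlaoui \cite[Proposition 3.3]{DF} for Brill--Noether loci.

\begin{theo}\label{df}
Let $C$ be a curve of genus $g$ and let $m\leqslant g-1$. If a subvariety $\Sigma$ of $W^\rho_m(C)$ is stable under translation by an abelian subvariety of dimension $a$, then $\dim\Sigma+a+2\rho\leqslant m$.
\end{theo}

Finally, let $\phi\in\ak{sl}_r(\bb C[[t]])$ have reduced characteristic polynomial. Among the $\phi$-stable lattices of volume one, those on which $\phi$ is regular modulo $t$ are dense. This is \cite[Proposition 3.10.1]{N}; for $\ak{sl}_r$ it is the local form of the irreducibility theorem of \cite{AIK}.

\section{Totally degenerate Higgs bundles}
From now on the hypotheses of Theorem \ref{main} are in force. They imply $w_i\geqslant2i-1$ for $i\geqslant2$, and $w_1\geqslant2$ if $X$ is connected. If $g_Y\leqslant1$ we are in the symmetric case, with $n\geqslant3$ and $w_1\geqslant4-g_Y$.

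\subsection{A cyclic cover}
Let $\beta$ be an $r$-torsion line bundle on $Y$, and let $Y_\beta\ra Y$ be the associated cyclic \'etale cover of degree $r$, with generator $\iota$. Put
$$q:Z=X\times_YY_\beta\lra X.$$
Lift the involution to $Z$ as $\sigma\times\iota^{r/2}$ in the alternating case, and as $\sigma\times1$ otherwise. The anti-invariant $1$-forms on $Z$ with trace zero on $X$ form a space
$$\ak a=\bigoplus_{0\neq j\in\bb Z/r}\ak a_j,$$
graded by the eigenvalues $\zeta^j$ of $\iota$, where $\zeta$ is a primitive $r$-th root of unity. We have $\ak a_j=H^0(Y,K_Y\beta^j)$ in the alternating case with $j$ odd, and $\ak a_j=H^0(Y,\Lambda\beta^j)$ otherwise.

If $g_Y\leqslant1$ we take $\beta$ trivial, so that $Z$ is $r$ copies of $X$. If $g_Y\geqslant2$ we take $\beta$ as in Appendix A; then $\pi^*\beta$ has order $r$. In both cases all the $\ak a_j$ are nonzero, and
\begin{equation}\label{bpf}
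\ak a_1\text{ and }\ak a_{-1}\text{ have no common base point on }Y.
\end{equation}
In particular, over a general point of $X$ the values of the forms in $\ak a$ fill the space of traceless diagonal matrices.

Let $\al P_Z$ be the variety of anti-invariant line bundles $L$ on $Z$ of the given sign. For such $L$ the bundle $E=q_*L$ is anti-invariant. The off-diagonal entries of $\End E$ are indexed by the curve
$$\tilde C=\{(z,z')\in Z\times_XZ\,|\,z\neq z'\}=\bigsqcup_{l\neq0}Z_l,\qquad Z_l=\{(z,\iota^lz)\}\cong Z.$$
The action of $\sigma$ on them covers the involution $\tau(z,z')=(\sigma z',\sigma z)$. Put $C=\tilde C/\tau$, with its projection $f:C\ra Y$.

The involution $\tau$ has fixed points only in the alternating case, namely the pairs $(z,\sigma z)$ over $R$. There it acts trivially on $\Hom(L_{z'},L_z)$, because the off-diagonal endomorphisms of a symplectic plane lie in $\ak{sp}_2$. So the line bundle with fibres $\Hom(L_{z'},L_z)$ descends to a line bundle $M=M(L)$ on $C$, of degree $0$ on each component, and
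$$V_E=\ak a\oplus H^0(C,K_CM).$$
Moreover $H^0(\ad_0E)=0$ if and only if $M$ is nontrivial on every component. For $\omega\in\ak a$, the form $\omega(z)-\omega(z')$ descends to a form $\eta(\omega)$ on $C$.

The exchange of $z$ and $z'$ induces an involution of $C$. A \emph{block} $C_e$ is the union of a component of $C$ and its image under this involution. We put $\ak n_e=H^0(C_e,K_CM)$. The blocks are as follows.
\begin{itemize}
\item If $g_Y\leqslant1$, they are copies of $X$, one for each pair of components of $Z$.
\item If $g_Y\geqslant2$, they are the images of $Z_l$ for $0<l\leqslant r/2$. For $l=r/2$ the block is connected, of degree $r$ over $Y$. For $l<r/2$ it is a copy of $Z$, which has two components in the split case and one otherwise.
\end{itemize}

Consider the identity component of the group of line bundles on $Z$ with trivial norm both to $X$ and to $Z/\sigma$. It is an abelian variety with cotangent space $\ak a$. We call its orbits in $\al P_Z$ \emph{slices}. After a finite \'etale base change, which we leave implicit, a slice $\al Q$ carries a universal anti-invariant line bundle with $\det q_*L$ constant. Each $z\in Z$ then gives a class $L_z\in\Pic^0(\al Q)$.

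\begin{lemm}\label{numbers}
Let $C'$ be a component of $C$, of degree $\nu$ over $Y$. As $L$ runs through a slice, $M|_{C'}$ runs through a translate of an abelian variety, of dimension $a$ say. Then
$$a\geqslant2,\qquad 2\leqslant\nu\leqslant g(C')-1,\qquad 2a+\min(1,g_Y)>\nu.$$
\end{lemm}
\begin{proof}
If $g_Y\leqslant1$, then $C'=X$, $\nu=2$ and $a=w_1\geqslant3$. Let $g_Y\geqslant2$. The bound on $\nu$ follows from the Hurwitz formula. Suppose that $C'$ comes from $Z_l$, and let $c$ be the order of $l$ in $\bb Z/r$. The pull-back of $M$ to $Z_l$ is $L\otimes\iota^{l*}L^{-1}$, so $a=\sum_{c\nmid j}\dim\ak a_j$. The terms $j=\pm1$ give $a\geqslant2$. There are $r(1-1/c)\geqslant r/2$ terms, which settles the case $\nu=r$.

Otherwise $\nu=2r$, $X$ is connected and $c\geqslant3$. In the symmetric case each term is at least $2$, so $a\geqslant r$. In the alternating case the terms with $j$ even are at least $2$, so
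$$a\geqslant r\Big(1-\frac1c\Big)+r\Big(\frac12-\frac1{\mathrm{lcm}(2,c)}\Big)\geqslant r.\qedhere$$
\end{proof}

\begin{lemm}\label{eval}
For all but finitely many $x\in X$ the following hold, with $E=q_*L$.
\begin{enumerate}
\item Let $z\neq z'$ lie over $x$, and put $U=L_z\oplus L_{z'}\subset E_x$. For $L$ outside a subset of codimension at least $2$ in any slice, $H^0(\ad_0E)=0$ and the map
$$V_E\oplus\bb C\lra\Hom(U,E_x),\qquad(\phi,\lambda)\mapsto(\phi(x)-\lambda)|_U$$
is surjective.
\item For general $L$ in a given slice, evaluation $V_E\ra\ak{sl}(E_x)$ is surjective.
\end{enumerate}
\end{lemm}
\begin{proof}
We trivialise $K_X$ at $x$ and put $y=\pi(x)$. The diagonal entries are accounted for by $\ak a$.

(1) The off-diagonal entries in the columns $z$ and $z'$ are the values of a section of $K_CM$ along a reduced divisor $G$. If one of the two properties fails, then $M^{-1}(G)$ has a section on some component $C'$.

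Let $g_Y\geqslant2$. Pull the divisor of this section back to $Z_l$. Since $L\otimes\iota^{l*}L^{-1}$ has trivial norm to $X$, the image of the divisor in $X$ belongs to $|2x+2\sigma x|$, or to $|2y|$ in the split case. This system has only one member for general $x$. Indeed $h^0(2y)=1$, and for connected $X$ we have $h^0(\Delta^{-1}(2y))=0$ because $h^0(\Lambda)\geqslant2$. So only finitely many $M|_{C'}$ occur, whereas $a\geqslant2$.

If $g_Y\leqslant1$, then $G\leqslant x+\sigma x$ on $C'=X$, and $M$ has trivial norm to $Y$. So the $M|_{C'}$ which occur form a family of dimension at most $\dim|2y|=2-g_Y\leqslant a-2$.

(2) It is enough to find one good pair $(L,x)$. If there is none, then on some component $C'$ the bundles $M^{-1}(f^*y)$ form a subvariety of $W^0_\nu(C')$. It is stable under an abelian variety of dimension $a$. Its dimension is $a+\min(1,g_Y)$, because the norm of $M|_{C'}$ to $Y$ is constant. This contradicts Theorem \ref{df} and Lemma \ref{numbers}.
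\end{proof}

Each $\omega\in\ak a$ defines a Higgs field $q_*\omega$ on $q_*L$. Its spectral curve $S_\omega$ is the image of $Z$ in the total space of $K_X$.

\begin{lemm}\label{omega}
Fix a countable subset of $X\smallsetminus R$. For very general $\omega\in\ak a$ the curve $S_\omega$ is nodal, with normalisation $Z$. Over each point of $R$ it has $r/2$ nodes in the alternating case and none otherwise. The other nodes, which we call \emph{free}, do not lie over the given subset. If $z,z'\in Z$ are the two branches of a free node, then $L_z\otimes L_{z'}$ and $L_z\otimes L_{z'}^{-1}$ are not torsion in $\Pic^0(\al Q)$.
\end{lemm}
\begin{proof}
We claim that the forms $\eta(\omega)$ have no common zero on $C$. On $Z_l$ we have $\eta=\sum_j(1-\zeta^{jl})\omega_j$. So the claim follows from \eqref{bpf}, except in the alternating case at points over $R$ with $l\neq r/2$. There we use $j=\pm2$. If $b\in B$ were a base point of both $\Lambda\beta^2$ and $\Lambda\beta^{-2}$, then $\Delta\beta^{\pm2}\cong\al O(b)$ and $B\sim2b$. This is impossible, as $B$ is reduced and $g_Y>0$.

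By Bertini's theorem a very general $\eta$ has simple zeros, which avoid $f^{-1}(B)$ and any given countable set. Next, the coincidence of $\omega$ at three points of a fibre of $q$ imposes two conditions on $\omega$ for a general fibre, and at least one for every fibre. So a general $S_\omega$ has no triple point. This proves the statements about the nodes.

Finally, the maps $(z,z')\mapsto L_z\otimes L_{z'}^{\pm1}$ from $\tilde C$ to $\Pic^0(\al Q)$ have codifferential $\omega\mapsto\omega(z)\pm\omega(z')$. Since $r\geqslant3$, they are nonconstant on every component. So they take torsion values at only countably many points.
\end{proof}

\subsection{Fixing the determinant}
We claim that there is a slice $\al Q$ such that, for general $L\in\al Q$, the bundle $q_*L$ lies in $\al U$ or deforms to a point of $\al U$.

If $g_Y\geqslant2$, a general $L$ in a slice is fixed by no nontrivial power of $\iota$, so $q_*L$ is stable (see \cite[Appendix A]{Z}). In the split case every degree occurs. When $X$ is connected and there are two components, $\sigma$ acts freely on $Z$. Take a line bundle $\vartheta$ on $X$ of norm $K_Y$ in the \'etale case, and of norm $\Lambda$ in the alternating case. Then $\pi_*(E\otimes\vartheta)$ has a nondegenerate $K_Y$-valued quadratic form, and $L\otimes q^*\vartheta$ runs through the line bundles of norm $K_{Z/\sigma}$. By Mumford's theorem \cite{M}, the parity of $h^0(E\otimes\vartheta)$ is locally constant and takes both values on $\al P_Z$. So both components are reached.

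If $g_Y\leqslant1$, then $q_*L=\bigoplus L_i$ with distinct $L_i$ of degree $0$. Deform it, as an anti-invariant bundle, along an arc whose tangent vector has all its off-diagonal components nonzero. A proper subbundle of degree $\geqslant0$ of the general member would specialise to a partial sum $F$. Since $\Hom(F,E/F)=0$, the relative Quot scheme is unramified at $F$. So $F$ would deform to first order, which it does not. The general member is therefore stable, and the claim is proved.

Fix such a slice $\al Q$, and let $\al G$ be the group scheme attached to one of the bundles $q_*L$ as in \S\ref{tools}. Then $\al Q$ maps to $\Bun_{\al G}$. Let $\al M\subset\Bun_{\al G}$ be the open substack where $H^0(\ad_0E)=0$. It is a smooth irreducible Deligne--Mumford stack of dimension $d$. A general point of $\al U$ is the twist of a general point of $\al M$ by a line bundle, and twisting does not change $h_E$. So we may work over $\al M$, whose general point is very stable.

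Let $T=T^*\al M$ be the vector bundle with fibres $V_E$, and let $h:T\ra A$ be the Hitchin map. The Jacobians $J_E=\det(dh_E)$ form a section $J$ over $T$ of the pull-back of $(\det V)^{-1}$.

We shall use the Hamiltonian vector field of a covector $\xi$ on $A$. It projects to $\xi\circ dh_E\in V_E^*=T_E\al M$. It is tangent to the fibres of $h$, and as a deformation of $(E,\phi)$ it is trivial near any given point of $X\smallsetminus R$. Indeed, $\xi$ is a combination of evaluations of the $s_i$ at other points, and the corresponding flows reglue $E$ near those points by automorphisms commuting with $\phi$.

\subsection{The leading term of the Jacobian}
Fix $\omega$ as in Lemma \ref{omega}. Number the $\sigma$-orbits of free nodes by $j=1,\dots,k$. Each orbit gives two zeros of $\eta$, lying in the same block. Let $I_e$ be the set of indices belonging to the block $C_e$, and put $k_e=|I_e|$. By Riemann--Roch and Lemma \ref{numbers}, $\dim\ak n_e=k_e\geqslant2$ whenever $q_*L\in\al M$.

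Let $s_0\in A$ be the point defining $S_\omega$. Near the $j$-th node, the spectral curve of a nearby $s$ has an equation $(\lambda-l(t))^2=G(t)$. Let $\delta_j(s)$ be the critical value of $G$. The node persists exactly when $\delta_j(s)=0$.

\begin{prop}\label{leading}
Let $L\in\al Q$ with $q_*L\in\al M$, and put $o_L=(q_*L,q_*\omega)\in T$. There are $2k$ independent linear forms $u_j,v_j$ on the tangent space of $T$ at $o_L$ with the following properties.
\begin{enumerate}
\item The initial form of $\delta_j\circ h$ at $o_L$ is $u_jv_j$.
\item The initial form of $J$ at $o_L$ is, up to a nonzero constant, $\prod_e\Psi_e$. Here $\Psi_e$ is the determinant of the map
$$\ak n_e\lra\bb C^{I_e},\qquad b\mapsto\big(u_j(b)\,v_j+v_j(b)\,u_j\big)_{j\in I_e}.$$
It is nonzero, and it is linear in each pair $(u_j,v_j)$ with $j\in I_e$.
\item For general $L$, every $\Psi_e$ is irreducible.
\end{enumerate}
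\end{prop}
\begin{proof}
(1) Let $t$ be a coordinate on $X$ centred under the $j$-th node. For Higgs bundles near $o_L$, the two eigenvalues meeting at the node split off a local summand of rank two. Write the traceless part of the field on it as
\begin{equation}\label{block}
\begin{pmatrix}a_j(t)&b_j(t)\\c_j(t)&-a_j(t)\end{pmatrix}.
\end{equation}
We may assume that at $o_L$ we have $b_j=c_j=0$, while $a_j$ has a simple zero at $t=0$. Let $u_j$ and $v_j$ be the differentials of $b_j(0)$ and $c_j(0)$. The critical value of $G=a_j^2+b_jc_j$ is $u_jv_j$ up to terms of order three.

Adding $\varepsilon b$ and $\varepsilon c$ to the off-diagonal entries, with $b,c$ constant and $\varepsilon^2=0$, gives a deformation which is trivial on the punctured disc. We glue it, together with its $\sigma$-conjugate, to the trivial deformation elsewhere. This shows that the $u_j,v_j$ are independent. On $V_E$ they vanish on $\ak a$, and they are the values of a section of $K_CM$ at the zeros of $\eta$.

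(2) At $o_L$ the map $dh_E$ is injective on $\ak a$ and zero on $\ak n=\bigoplus\ak n_e$. A tangent vector to $A$ killed by all the $d\delta_j$ is a polynomial $\dot P$ vanishing at every node of $S_\omega$. (At the nodes over $R$ this follows from the definition of $W$.) Then $\dot P/\partial_\lambda P_{s_0}$ is holomorphic on $Z$ and belongs to $\ak a$, so $\dot P\in dh_E(\ak a)$. Since $d-\dim\ak a=k$, the $d\delta_j$ are independent. Complete the $\delta_j$ to a system of coordinates at $s_0$ by functions $\epsilon_i$.

In the Jacobian matrix, the block $\partial\epsilon/\partial\ak a$ is invertible at $o_L$ and the other three blocks vanish there. Hence the term of degree $k$ of $J$ is a nonzero constant times the determinant of the linear part of $\partial\delta/\partial\ak n$. By (1) this determinant is $\prod_e\Psi_e$.

It remains to see that $\Psi_e\neq0$. The map $(u,v):\ak n_e\ra\bb C^{2k_e}$ has kernel $H^0(C_e,M)=0$. For $b,b'\in\ak n_e$, apply the residue theorem to the $\sigma$-invariant form $\tr\big(b\cdot(\ad\phi)^{-1}b'\big)$. It has no pole over $R$, because $b$ and $b'$ vanish at the fixed points of $\tau$. We get
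$$\sum_{j\in I_e}m_j\big(u_j(b)v_j(b')-v_j(b)u_j(b')\big)=0$$
with nonzero constants $m_j$. So $\ak n_e$ is a Lagrangian subspace of a sum of symplectic planes. After exchanging $u_j$ and $v_j$ for some $j$, it is therefore a graph $v=Qu$, with $m_iQ_{ij}=m_jQ_{ji}$. Then
$$\Psi_e=\det\big(\mathrm{diag}(v)+\mathrm{diag}(u)Q\big),$$
which contains the monomial $\prod v_j$.

(3) A factorisation of $\Psi_e$ splits $I_e$ into two nonempty parts $I'$ and $I''$, with $|I'|\leqslant|I''|$ say. The coefficients of $\Psi_e$ are the principal minors of $Q$. Comparing those of sizes one and two gives $Q_{ij}Q_{ji}=0$ for $i\in I'$ and $j\in I''$. So $Q$ is block diagonal.

Write $\mathrm{div}(\eta)=G'+G''$ on $C_e$ accordingly. Then
$$h^0(C_e,M(G'))=h^0(C_e,K_CM(-G''))=|I'|=\tfrac12\deg G'.$$
If $C_e$ has two components, $G'$ has the same degree on both. So on some component $C'$ the divisor $G'$ has degree $m$ with $0<m\leqslant g(C')-1$, and $h^0(M(G'))\geqslant m/2$. There are finitely many choices for $G'$. If this happened for general $L$, a translate of an abelian variety of dimension $a$ would lie in $W^\rho_m(C')$ with $2\rho\geqslant m-2$. Theorem \ref{df} would give $a\leqslant1$, against Lemma \ref{numbers}.
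\end{proof}

The spaces $\ak n_e$ form vector bundles on $\al Q$ outside codimension $2$. Put $\theta_e=-c_1(\ak n_e)\in\mathrm{NS}(\al Q)$.

\begin{lemm}\label{indep}
The classes $\theta_e$ are linearly independent.
\end{lemm}
\begin{proof}
By Grothendieck--Riemann--Roch, $\theta_e$ is the pull-back of the principal polarisation of $\Pic^0(C_e)$ under $L\mapsto M$. Its Hermitian form is a positive multiple of $\omega\mapsto\|\eta(\omega)|_{C_e}\|^2$.

If $g_Y\leqslant1$, these are the forms $\|\omega^{(i)}-\omega^{(i')}\|^2$ for $i<i'$, on the space of $r$-tuples with sum zero, and they are independent. If $g_Y\geqslant2$, they are the forms $\sum_j(2-\zeta^{jl}-\zeta^{-jl})\|\omega_j\|^2$ for $0<l\leqslant r/2$. These are independent because all the $\ak a_j$ are nonzero and the characters of $\bb Z/r$ are independent.
\end{proof}

\section{The ramification divisor}
We call $x\in X\smallsetminus R$ \emph{admissible} if it has three properties: Lemma \ref{eval} holds at $x$; the spaces $W_r$ and $W_{r-1}$ generate $3$-jets and $1$-jets at $x$, respectively; and $x$ lies under a free node of some $S_\omega$ as in Lemma \ref{omega}. The first two exclude only finitely many points. So by Lemma \ref{omega} there are infinitely many admissible points.

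In this section we fix an admissible $x$ and the corresponding $\omega$. We give the index $1$ to the chosen node over $x$, and we choose a coordinate $t$ centred at $x$.

\subsection{A determinantal cone}
Put
$$D_E=\{(\phi,\lambda)\in V_E\oplus\bb C\;|\;\dim\ker(\phi(x)-\lambda)\geqslant2\},\qquad\tilde h(\phi,\lambda)=(h_E(\phi),\lambda).$$
Let $E\in\al M$ be general. By Lemma \ref{eval}(2), $(\phi,\lambda)\mapsto\phi(x)-\lambda$ maps $V_E\oplus\bb C$ onto $\End(E_x)$. So $D_E$ is the product of a vector space and the variety of matrices of rank at most $r-2$. It is a normal irreducible cone which spans $V_E\oplus\bb C$. Its smooth locus is where the kernel has dimension $2$. This locus is simply connected, being the complement of a subset of codimension $3$ in a vector bundle over a Grassmannian.

Let $\xi_\lambda$ be the differential of the function $s\mapsto P_s(\lambda,x)$ on $A$; it vanishes nowhere. The differential of the determinant is given by the adjugate matrix. So, if $\lambda$ is an eigenvalue of $\phi(x)$, then
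\begin{equation}\label{crit}
(\phi,\lambda)\in D_E\iff\xi_\lambda\circ dh_E=0\text{ at }\phi.
\end{equation}
In particular $J_E$ vanishes on $D_E$. At a smooth point of $D_E$, the \emph{corner} of an endomorphism of $E_x$ means the induced map from the kernel of $\phi(x)-\lambda$ to its cokernel.

\begin{lemm}\label{point}
At a smooth point $(\phi,\lambda)$ of $D_E$, we have $dJ_E\neq0$ if and only if $\ker dh_E$ is a line $\kappa(\phi)$ and $\kappa(\phi)\oplus0$ is not tangent to $D_E$. In that case $\tilde h$ is an immersion at $(\phi,\lambda)$.
\end{lemm}
\begin{proof}
If $dh_E$ has corank at least $2$, then $dJ_E=0$. If its kernel is spanned by $\kappa$, then $dJ_E$ is a nonzero multiple of $\xi_\lambda(d^2h_E(\kappa,\cdot))$. This is the contraction with $\kappa$ of the Hessian of $\det(\lambda-\phi(x))$. Up to a nonzero constant, that Hessian is the determinant of the corner, which is a nondegenerate quadratic form in the corner. So $dJ_E=0$ if and only if the corner of $\kappa(x)$ is zero, that is, $(\kappa,0)$ is tangent to $D_E$. The last assertion follows.
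\end{proof}

Our goal is to show that $dJ_E\neq0$ on $D_E$ outside codimension $2$. For this we let $E$ vary. Consider all triples $(E,\phi,\lambda)$ with $E$ anti-invariant of the given sign and $(\phi,\lambda)\in D_E$. Call such a triple \emph{good} if $H^0(\ad_0E)=0$, the kernel $U$ of $\phi(x)-\lambda$ has dimension $2$, and $V_E\oplus\bb C\ra\Hom(U,E_x)$ is surjective. Call it \emph{bad} otherwise. Being bad is a closed condition, and it is unchanged by twisting $E$ with a line bundle.

Let $\al D$ be the stack of good triples over $\al M$. It is open in a vector bundle over an open part of the Grassmann bundle of planes $U\subset E_x$. So it is irreducible, smooth over $\al M$, and of dimension $2d-3$. By Theorem \ref{pic},
\begin{equation}\label{picD}
\Pic(\al D)\text{ is generated by }\det U\text{ and a generator }\Theta\text{ of }\Pic(\Bun_{\al G}).
\end{equation}
By Lemma \ref{eval}(1), $L\mapsto o_L$ defines a map $\al Q^\circ\ra\al D$, where $\al Q\smallsetminus\al Q^\circ$ has codimension at least $2$. Near $o_L$ the stack $\al D$ is given in $T$ by $a_1(0)=b_1(0)=c_1(0)=0$, in the notation of \eqref{block}. The differential of $a_1(0)$ is nonzero on $\ak a$. So the forms $u_j,v_j$ with $j\geqslant2$ remain independent on the tangent space of $\al D$.

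\subsection{Functions on $\al D$}
The map $\tilde h$ sends $\al D$ to
$$A_x=\{(s,\lambda)\in A\times\bb C\;|\;P_s=\partial_\lambda P_s=\partial_tP_s=0\text{ at }(\lambda,x)\}.$$

\begin{lemm}\label{Ax}
\begin{enumerate}
\item The variety $A_x$ is an affine space of dimension $d-2$ with positive weights. For $(s,\lambda)$ outside a subset of codimension $2$, the cubic Taylor term of $P_s$ at $(\lambda,x)$ is nonzero on every nonzero vector in the kernel of the Hessian.
\item The map $\tilde h:\al D\ra A_x$ is dominant. The image of any prime divisor of $\al D$ which dominates $\al M$ has codimension at most $1$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The three equations express $s_r(x)$, $s_{r-1}(x)$ and $s_r'(x)$ as polynomials in the other coordinates. Likewise $P_{\lambda t}$, $P_{tt}$ and $P_{ttt}$ can be taken as coordinates on $A_x$, in place of $s'_{r-1}(x)$, $s''_r(x)$ and $s'''_r(x)$. The function $P_{\lambda\lambda}$ is a nonzero polynomial in the remaining coordinates.

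Suppose the cubic term vanishes on a nonzero vector in the kernel of the Hessian. If $P_{\lambda\lambda}\neq0$, this determines both $P_{tt}$ and $P_{ttt}$. If $P_{\lambda\lambda}=0$, then also $P_{\lambda t}=0$. In both cases we get two conditions.

(2) We work over the very stable locus, where the fibres of $h$ have pure dimension $d$ by Theorem \ref{degree}. The $s\in A$ with nonreduced spectral curve form a closed cone which meets $W_r$ only at $0$. So this cone has codimension at least $w_r\geqslant5$, and its preimage in $\al D$ has dimension at most $2d-5$.

Now let the spectral curve be reduced. Vary the lattice of $E$ at $x$, and dually at $\sigma x$. By the last result of \S\ref{tools}, every point of $h^{-1}(s)$ is a limit of points of $h^{-1}(s)$ at which $\phi(x)$ is regular. So the fibre of $\tilde h$ over $(s,\lambda)$ has dimension at most $d-1$. Both assertions follow by counting dimensions.
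\end{proof}

\begin{prop}\label{functions}
Every homogeneous regular function on $\al D$ is the pull-back of a polynomial on $A_x$.
\end{prop}
\begin{proof}
Take a general $L\in\al Q^\circ$, and a point of $\al D$ close to $o_L$ at which $\delta_j\neq0$ for $j\geqslant2$. Such points are Zariski dense, by Proposition \ref{leading}(1). Let $(s,\lambda)$ be the image of our point and $\hat X$ the normalisation of its spectral curve. A torsion-free sheaf of rank one which is not locally free at a node comes from the normalisation of that node. So the triples over $(s,\lambda)$ are the direct images of the line bundles in a translate $\hat{\al P}$ of the Prym variety of $\hat X$. Let $\hat L\in\hat{\al P}$ correspond to our point, and let $\Phi$ be the stack of those triples, good or bad, over $\Bun_{\al G}$.

\emph{Step 1: $\Phi$ is irreducible.} The cover $\hat X\ra X$ is obtained from $Z\ra X$ by smoothing the nodes with $j\geqslant2$. Each of them contributes to the monodromy the transposition of its two sheets. Every block contains such a node, so the monodromy group is $\ak S_r$. Hence the closure $C_2$ of the complement of the diagonal in $\hat X\times_X\hat X$ is irreducible, and it meets the diagonal. (In the split case we work over one copy of $Y$.)

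Over the function field of $Y$, the isomorphisms between two objects of $\Phi$ form a torsor under a torus. It is trivial by Tsen's theorem. So every object of $\Phi$ is $\hat L(G)$ for a divisor $G$ with $\sigma G=-G$ whose image in $X$ is zero. We claim that $G$ is a sum of divisors $(1-\sigma)(z-z')$ with $(z,z')\in C_2$. This is clear away from $R$. In the symmetric case $G$ is zero over $R$.

In the alternating case, the part of $G$ over $p\in R$ is $\sum n_i(z_i-\sigma z_i)$, and we need $\sum n_i$ to be even. Take a coordinate $t_p$ at $p$ with $\sigma t_p=-t_p$. Adding $z-\sigma z$ replaces a pair of dual local generators $(\mathbf e,\mathbf e')$ by $(t_p^{-1}\mathbf e,t_p\mathbf e')$. This preserves their wedge product and changes the sign of their pairing. So it changes the sign of the Pfaffian of $\psi_p$, which is fixed on $\Bun_{\al G}$. The claim follows.

Thus $\Phi$ is the increasing union of the images of the irreducible varieties $C_2^m$, and it is irreducible.

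\emph{Step 2: the bad locus has codimension at least $2$ in $\Phi$.} Choose a general point $z_0\in Z$, and continue it to the nearby curve $\hat X$. Consider the complete curve
\begin{equation}\label{abel}
z\longmapsto\hat L(z-\sigma z-z_0+\sigma z_0)
\end{equation}
in $\hat{\al P}$, where $z$ runs through the component of $\hat X$ containing $z_0$. It generates the component of $\hat{\al P}$ through $\hat L$, so it meets every nonzero effective divisor there. The bad locus is invariant under twisting, so fixing the determinant does not change its codimension. It is therefore enough to show that \eqref{abel} has no bad point.

For $z$ not over $R$, adding $z-\sigma z$ is a Hecke modification along an eigenline of $\phi$, together with the dual modification at the conjugate point. Near $R$, the normalised spectral covers are \'etale and vary holomorphically, as do the line bundles on them. Suppose that \eqref{abel} has a bad point for a sequence of points of $\al D$ tending to $o_L$. Put $L'=L(\sigma z_0-z_0)$. Passing to the limit, we find a bad triple of one of two kinds:
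\begin{enumerate}
\item[(a)] the direct image of $L'(z-\sigma z)$ for some $z\in Z$;
\item[(b)] the modification of $q_*L'$ along a line in $L'_z\oplus L'_{z'}$, where $z,z'$ are the branches of a free node.
\end{enumerate}
For each $z$, case (a) occurs only in codimension $2$ in $\al Q$, by Lemma \ref{eval}(1). So it does not occur for general $L$.

The modifications in (b) form a $\bb P^1$-bundle over $\al Q$, with two disjoint sections of kind (a). Over an open set $\al Q'$ with complement of codimension at least $2$, the bad locus misses both sections. So it is finite over $\al Q'$, and it lies in the $\bb C^*$-torsor of $L_z\otimes L_{z'}^{-1}$. If it dominated $\al Q'$, this line bundle would become trivial on a finite cover of $\al Q'$. It would then be torsion, contrary to Lemma \ref{omega}. So (b) does not occur for general $L$ either.

\emph{Step 3: conclusion.} Up to finite groups, $\Phi$ is an abelian variety. By Steps 1 and 2, a regular function on $\al D$ is constant on the general fibre of $\tilde h$. If it is homogeneous, it is thus the pull-back of a quotient $F_1/F_2$ of coprime homogeneous polynomials on $A_x$.

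Suppose that $F_2$ is not constant. Then $F_2\circ\tilde h$ vanishes on a divisor of the general cone $D_E$, hence on a prime divisor of $\al D$ dominating $\al M$. By Lemma \ref{Ax}(2), $F_1\circ\tilde h$ does not vanish identically on this divisor. So our function would have a pole.
\end{proof}

\subsection{Irreducibility}
\begin{prop}\label{codim2}
For general $E\in\al M$, the differential $dJ_E$ is nonzero on $D_E$ outside a subset of codimension at least $2$.
\end{prop}
\begin{proof}
Since $J$ vanishes on $\al D$ and $\al D\ra\al M$ is smooth, the conditions $dJ=0$ and $dJ_E=0$ are equivalent on $\al D$. Suppose that they hold along a prime divisor $\al F\subset\al D$ which dominates $\al M$.

\emph{Step 1: $\al F$ is principal.} Let $L\in\al Q^\circ$, and let $e_1$ be the block of the first node. By Proposition \ref{leading}, $dJ|_{\al D}$ vanishes to order exactly $k-1$ at $o_L$. Its components along $u_1$ and $v_1$ have the terms of degree $k-1$
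\begin{equation}\label{partials}
\frac{\partial\Psi_{e_1}}{\partial u_1}\prod_{e\neq e_1}\Psi_e,\qquad\frac{\partial\Psi_{e_1}}{\partial v_1}\prod_{e\neq e_1}\Psi_e.
\end{equation}
Write $dJ|_{\al D}=\varphi\cdot\varphi'$, where $\varphi$ is the canonical section of $\al O(\al F)$. The orders of $\varphi$ and $\varphi'$ at $o_L$ are upper semicontinuous in $L$ and have constant sum. So they are constant on $\al Q^\circ$.

For general $L$ the polynomial $\Psi_{e_1}$ is irreducible and linear in $(u_1,v_1)$, so its two partial derivatives are coprime. The initial form of $\varphi$ divides both polynomials in \eqref{partials}. It is therefore proportional to $\prod_{e\in S}\Psi_e$, for a set of blocks $S$ with $e_1\notin S$.

The initial form of $\varphi$ takes values in $\al O(\al F)$, and $\Psi_e$ takes values in $(\det\ak n_e)^{-1}$. Neither that initial form nor the product $\prod_{e\in S}\Psi_e$ is zero at any point of $\al Q^\circ$. So they define two line subbundles of a symmetric power of $T^*\al D|_{\al Q^\circ}$. These agree generically, hence everywhere, and
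$$c_1(\al O(\al F)|_{\al Q^\circ})=\sum_{e\in S}\theta_e.$$

On the other hand, $\al O(\al F)=\Theta^a\otimes(\det U)^b$ by \eqref{picD}. On $\al Q^\circ$ the bundle $\det U=L_z\otimes L_{z'}$ is algebraically trivial. The bundle $(\det V)^{-1}$ is a power of $\Theta$ and has class $\sum_e\theta_e$. So the class of $\Theta$ is a nonzero rational multiple of $\sum_e\theta_e$. As $e_1\notin S$, Lemma \ref{indep} forces $S=\emptyset$ and $a=0$. Then $\varphi$ has no zero on $\al Q^\circ$, so $(\det U)^b$ is trivial there. Lemma \ref{omega} gives $b=0$.

Thus $\varphi$ is a function. The divisor $\al F$ is $\bb C^*$-invariant and the cones $D_E$ have only constant units, so $\varphi$ is homogeneous. By Proposition \ref{functions}, $\varphi=\varphi_0\circ\tilde h$ for a polynomial $\varphi_0$ on $A_x$.

\emph{Step 2: the differential of $\tilde h$.} Work at a general point of $\al F$, where $d\varphi\neq0$. By Lemma \ref{Ax}(2), $\al F$ dominates a component of $\{\varphi_0=0\}$. Hence $\tilde h:\al D\ra A_x$ is a submersion at this point.

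Moreover $\al D\ra\al M\times A_x$ is an immersion there. Indeed, a vector in the kernel of its differential is killed by $d\varphi$, so it is tangent to $\al F$. But $\al F\ra\al M\times A_x$ is quasi-finite over the very stable locus, and so is generically an immersion.

\emph{Step 3: $dh$ has rank $d-1$ on the tangent space of $T$.} Let $\xi$ be a covector on $A$ killing the image of $dh$. By Step 2 it kills the tangent space of $A_x$. So it has the form
$$\dot P\longmapsto(c_0\dot P+c_1\partial_\lambda\dot P+c_2\partial_t\dot P)(\lambda,x).$$
Evaluate it on $V_E$. We find that the derivative of the adjugate of $\lambda-\phi(t)$ in the direction $(c_1,c_2)$ is orthogonal to $\ak{sl}(E_x)$. This derivative is the adjugate of the corner of $c_1-c_2\phi'(x)$, up to a nonzero constant. It has rank at most $2<r$, so it is zero, and the corner is zero.

Suppose $(c_1,c_2)\neq0$. The Hessian of $P_s$ at $(\lambda,x)$ is proportional to the determinant of the corner, so $(c_1,c_2)$ lies in its kernel. Along the line in this direction, the $2\times2$ Schur complement of $\lambda-\phi(t)$ vanishes to order two, so $P_s$ vanishes to order four. Lemma \ref{Ax}(1) excludes this at the general point of a divisor of $A_x$. Hence $\xi$ is a multiple of $\xi_\lambda$.

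\emph{Step 4: conclusion.} By Step 3 the Hamiltonian vector fields span a space of dimension $d-1$. They are tangent to $\al D$ and to the fibre of $\tilde h$. By Step 2 this space injects into $T_E\al M$. So $dh_E$ has rank $d-1$. By Step 2 again, its kernel is not tangent to $D_E$. Lemma \ref{point} gives $dJ_E\neq0$, a contradiction.
\end{proof}

\begin{coro}\label{irred}
For general $E$, the polynomial $J_E$ is irreducible.
\end{coro}
\begin{proof}
Suppose $J_E=J'J''$, with homogeneous factors of positive degree. One factor, say $J'$, vanishes on $D_E$, and then $dJ_E=J''dJ'$ on $D_E$. The zero set of $J''$ in the cone $D_E$ has codimension at most one. This contradicts Proposition \ref{codim2}.
\end{proof}

\section{The Galois group}
It remains to exclude that several ramification points lie over a general branch point. We first treat the cone $D_E$, which we write $D_{E,x}$ when $x$ varies.

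\subsection{Birationality on the cone}
In the next three lemmas, $x$ is admissible and $E$ is general.

\begin{lemm}\label{galois}
The extension of function fields given by $\tilde h:D_E\ra\tilde h(D_E)$ is Galois. Its group $H_x$ has order at most $N$ and acts linearly on $V_E\oplus\bb C$, preserving $D_E$.
\end{lemm}
\begin{proof}
The map $\tilde h$ is finite, of degree at most $N$ onto its image. By Lemma \ref{point} and Proposition \ref{codim2}, it is an immersion outside codimension $2$. So the map from $D_E$ to the normalisation of the image becomes a finite \'etale cover after removing closed subsets of codimension at least $2$. Its source is then simply connected, so the cover is Galois.

The group acts on the normal variety $D_E$. It is finite and normalised by $\bb C^*$, so it commutes with $\bb C^*$. Hence it acts on the functions of degree one, which form the space $(V_E\oplus\bb C)^*$.
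\end{proof}

\begin{lemm}\label{match}
Let $(\phi,\lambda)\in D_E$ be general, and let $(\phi',\lambda)$ lie in its $H_x$-orbit. Then $\kappa(\phi')=\kappa(\phi)$.
\end{lemm}
\begin{proof}
The closure of the image of $\al D$ in $\al M\times A_x$ is a hypersurface which dominates $A_x$. At a general point $(E,s,\lambda)$, the tangent space to its fibre over $(s,\lambda)$ is a hyperplane in $T_E\al M=V_E^*$. This hyperplane contains the projections of the Hamiltonian vector fields at $(E,\phi)$. These span $\kappa(\phi)^\perp$, so the hyperplane is $\kappa(\phi)^\perp$. For the same reason it is $\kappa(\phi')^\perp$.
\end{proof}

Let $\al S$ be the space of bilinear forms $\langle\xi,\tr(\phi\phi')\rangle$ on $V_E$, with $\xi\in W_2^*$. Since $V_E$ generates $\End_0E\otimes K_X$ at a general point, these forms have no common kernel.

\begin{lemm}\label{sat}
Let $\alpha:D_E\ra V_E^*$ be a polynomial map such that $\alpha(\phi,\lambda)$ kills $\kappa(\phi)$ at a general point. If $\alpha$ is constant, it is zero. If $\alpha$ is linear, then $\alpha(\phi,\lambda)=Q(\phi,\cdot)$ for some $Q\in\al S$.
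\end{lemm}
\begin{proof}
Choose homogeneous linear coordinates on $\bigoplus_{i\geqslant2}W_i$, the last one being evaluation at $x$ on $W_r$. Let $h_1,\dots,h_d$ be the components of $h_E$. Where $dJ_E\neq0$, the only relation among the $dh_i$ is $\xi_\lambda$, and its last coefficient is $1$. So $dh_1,\dots,dh_{d-1}$ form a basis of $\kappa(\phi)^\perp$ there.

Write $\alpha=\sum_{i<d}c_i\,dh_i$. By Proposition \ref{codim2} and normality, the $c_i$ are regular on $D_E$. By uniqueness, $c_i$ is homogeneous of degree $\deg\alpha+1-\deg h_i$. As $\deg h_i\geqslant2$, the lemma follows.
\end{proof}

\begin{prop}\label{birational}
For very general $E$, there is an admissible $x$ such that Proposition \ref{codim2} holds for $D_{E,x}$ and $\tilde h:D_{E,x}\ra A_x$ is birational onto its image.
\end{prop}
\begin{proof}
Fix a countably infinite set of admissible points, and take $E$ general for all of them. Suppose that $H_x\neq1$ for every $x$ in this set.

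An element of $H_x$ preserves $\lambda$, so it has the form $(\phi,\lambda)\mapsto(\gamma\phi+\lambda v,\lambda)$. Let $Q\in\al S$. By Lemma \ref{match}, the linear form $Q(\gamma\phi+\lambda v,\cdot)$ kills $\kappa(\phi)$. By Lemma \ref{sat} it equals $Q'(\phi,\cdot)$ for some $Q'\in\al S$. This identity holds on $D_{E,x}$, hence on all of $V_E\oplus\bb C$. So $v$ lies in the kernel of every $Q$, and $v=0$. Moreover $\gamma$ belongs to the algebra
$$\al A=\{\gamma\in\End(V_E)\;|\;Q(\gamma\,\cdot,\cdot)\in\al S\text{ for all }Q\in\al S\},$$
which does not depend on $x$.

Every element of $\al A$ is self-adjoint for every $Q\in\al S$. Applying this to $\gamma$, $\gamma'$ and $\gamma\gamma'$, we get $Q([\gamma,\gamma']\,\cdot,\cdot)=0$ for all $Q$. So $\al A$ is commutative, and it has only finitely many elements of order at most $N$. Hence one element $\gamma\neq1$ lies in $H_x$ for infinitely many $x$.

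For such $x$, the map $\gamma\oplus1$ preserves the locus where $\lambda-\phi(x)$ has rank at most $r-2$. Taking singular loci repeatedly, it preserves the locus of rank at most $1$. Taking sums of $r-1$ elements, it preserves the hypersurface $\det(\lambda-\phi(x))=0$. Since this equation is monic in $\lambda$, the matrices $(\gamma\phi)(x)$ and $\phi(x)$ have the same characteristic polynomial. This holds at infinitely many points, so $h_E\circ\gamma=h_E$.

By Lemma \ref{match} we now have $\gamma\kappa(\phi)=\kappa(\gamma\phi)=\kappa(\phi)$ for general $(\phi,\lambda)\in D_{E,x}$. As $D_{E,x}$ is irreducible, the lines $\kappa(\phi)$ lie in a single eigenspace of $\gamma$. They span $V_E$, by the first part of Lemma \ref{sat}. So $\gamma$ is a scalar. It preserves the nonzero polynomials $\tr\phi^2$ and $\tr\phi^3$, so $\gamma=1$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}
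\begin{proof}[Proof of Theorem \ref{main}]
(1) The assertions about the ramification divisor are constructible in $E$, so we may take $E$ very general, with $x$ as in Proposition \ref{birational}. Let $\ak R_E=\{J_E=0\}$ and $\ak B_E=h_E(\ak R_E)$. By Corollary \ref{irred}, $\ak R_E$ is reduced and irreducible.

Let $(\phi,\lambda)\in D_E$ be general. Then $\ak R_E$ is smooth at $\phi$, and along $\ak R_E$ near $\phi$ the image of $dh_E$ is a hyperplane $\ker\xi$. The map
\begin{equation}\label{legendre}
(h_E,[\xi]):\ak R_E\lra\bb P(T^*A)
\end{equation}
is an immersion at $\phi$. Indeed, a vector in the kernel of its differential lies in $\kappa(\phi)$. If it were nonzero, differentiating $\xi\circ dh_E=0$ along it would give $\xi(d^2h_E(\kappa,\cdot))=0$, that is, $dJ_E=0$.

Suppose that $\ak R_E\ra\ak B_E$ is not birational. Then there are general points $\phi_m\neq\phi_m'$ of $\ak R_E$ with the same image, such that $\phi_m\ra\phi$. At both points the image of $dh_E$ is the tangent hyperplane of $\ak B_E$. Since $h_E$ is finite, we may assume that $\phi_m'$ tends to some $\phi'$. In the limit, $h_E(\phi')=h_E(\phi)$, and $\xi_\lambda\circ dh_E=0$ at $\phi'$. So $(\phi',\lambda)\in D_E$ by \eqref{crit}, and $\phi'=\phi$ by Proposition \ref{birational}. This contradicts the local injectivity of \eqref{legendre}.

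Thus exactly one ramification point lies over a general point of $\ak B_E$. Its index is two, because $J_E$ is reduced. So the local monodromy around $\ak B_E$ is a transposition. Since $A$ is simply connected, the Galois group is generated by conjugates of this transposition. It is transitive because $V_E$ is irreducible. Hence it is $\ak S_N$.

(2) We first show that $\ak B_E$ moves with $E$. Suppose instead that it is a fixed hypersurface $\{F=0\}$. Then $F\circ h$ vanishes on the component $\ak R$ of $\{J=0\}$ which dominates $\al M$. This component contains the image of $\al D$, so it contains $o_L$. For general $L$, Proposition \ref{leading} then shows that some $\Psi_e$ divides the initial form of $F\circ h$ at $o_L$.

That initial form is a polynomial in the products $u_jv_j$ and the linear forms $d(\epsilon_i\circ h)$, and the latter are independent of the $u_j,v_j$. So it is invariant under the torus which scales each $u_j$ and $v_j$ by inverse factors. Its factor $\Psi_e$ is then an eigenvector of this torus, hence a monomial. But $\Psi_e$ is irreducible of degree $k_e\geqslant2$, a contradiction.

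Hence the component of the branch divisor of $\Pi$ which dominates $\al U$ also dominates $W$. For general $s$, the slice $\al U^{vs}\times\{s\}$ meets it transversally at a general point. So the Galois group $G_s$ of $q_*$ contains a transposition.

Let $\Omega\subset\al U^{vs}\times W$ be the open set over which $\Pi$ is \'etale. By (1), the monodromy group over $\Omega$ is $\ak S_N$. Over a dense open subset of $W$, the projection $\Omega\ra W$ is a topological fibration with connected fibres. Its homotopy exact sequence shows that $G_s$ is normal in $\ak S_N$ for general $s$. A normal subgroup of $\ak S_N$ containing a transposition is the whole group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
The first statement is the split case of Theorem \ref{main}. The proof above applies without change to the stable locus of $\al M$, which parametrises the bundles with a fixed determinant. This gives the second statement.
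\end{proof}

\section{Appendices}
\subsection{Appendix A}
We construct the line bundle $\beta$ used in Section 3.

\begin{lemm}
Under the hypotheses of Theorem \ref{main}, let $g=g_Y\geqslant2$. There is an $r$-torsion line bundle $\beta$ on $Y$ such that $\pi^*\beta$ has order $r$ and \eqref{bpf} holds.
\end{lemm}
\begin{proof}
There are $r^{2g}\prod_{\ell\mid r}(1-\ell^{-2g})$ line bundles of order $r$, where $\ell$ runs through primes. If $X$ is connected, $\pi$ is \'etale and $r$ is even, we must discard those with $\beta^{r/2}=\Delta$. There are $(r/2)^{2g}$ of them, and in this case $g\geqslant3$. In all cases more than $\frac9{10}r^{2g}$ candidates remain.

Put $\Delta'=\Delta$ in the symmetric case and $\Delta'=\al O_Y$ otherwise. If $y$ is a base point of both systems $|K_Y\Delta'\beta^{\pm1}|$, then both bundles $\Delta'^{-1}\beta^{\mp1}(y)$ are effective. This is impossible if $\deg\Delta'\geqslant2$. If $\deg\Delta'=1$ it gives $\beta^2=\al O_Y$, which is false.

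If $\deg\Delta'=0$, it gives $\Delta'\beta=\al O(y-y')=\al O(y''-y)$ with $y'\neq y$. Then $Y$ is hyperelliptic and $y$ is a Weierstrass point. So $\beta$ lies on one of $2g+2$ translates of the curve $-Y$ in the Jacobian. Each of them contains at most $gr^2$ points of $r$-torsion. To see this, pull back by multiplication by $r$ a general translate of the theta divisor through the origin. Finally, $(2g+2)gr^2<\frac9{10}r^{2g}$ unless $(g,r)=(2,3)$. For that pair we are in the split case. There $3y\sim3y'$ is impossible, because the Weierstrass point $y$ is a base point of $|3y|$.
\end{proof}

\subsection{Appendix B}
We show that Theorem \ref{main} does not extend to all alternating cases. Let $Y=\bb P^1$, $n=5$ and $r=4$, so that $X$ is hyperelliptic of genus $4$. Then $\Lambda=\al O(3)$, and \eqref{van} holds.

The moduli space is not empty. The orbifold fundamental group of $Y$ is generated by ten involutions with product one. Send them to $\gamma_1,\dots,\gamma_5,\gamma_5,\dots,\gamma_1$, where the $\gamma_i$ are five anticommuting involutions in the compact symplectic group of $\bb C^4$. The products $\gamma_i\gamma_j$ generate the full matrix algebra, so the restriction to $\pi_1(X)$ is irreducible. By the Narasimhan--Seshadri theorem we obtain a stable $\sigma$-linearised bundle with an invariant symplectic form. The linearisation and the form together make it $\sigma$-alternating.

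On the other hand, $W_3=H^0(\bb P^1,\al O(-1))=0$. So $A=W_2\oplus W_4$ has only even weights, and $h_E(-\phi)=h_E(\phi)$. Thus $\sr H_E$ and $q_*$ have a nontrivial deck transformation, and their Galois groups are not $\ak S_N$.

\begin{thebibliography}{BBMP}
\bibitem[AIK]{AIK} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.
\bibitem[BBMP]{BBMP} T. Baier, M. Bolognesi, J. Martens and C. Pauly, \emph{The Prym--Hitchin connection and anti-invariant level-rank duality}, arXiv:2412.02895.
\bibitem[BKV]{BKV} D. Baraglia, M. Kamgarpour and R. Varma, \emph{Complete integrability of the parahoric Hitchin system}, arXiv:1608.05454.
\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.
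\bibitem[DF]{DF} O. Debarre and R. Fahlaoui, \emph{Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves}, Compositio Math. 88 (1993), 235--249.
\bibitem[He]{He} J. Heinloth, \emph{Uniformization of $\al G$-bundles}, Math. Ann. 347 (2010), 499--528.
\bibitem[Hi1]{H} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987), 91--114.
\bibitem[Hi2]{H2} N. Hitchin, \emph{Critical loci for Higgs bundles}, arXiv:1712.09928.
\bibitem[HR]{HR} J.-M. Hwang and S. Ramanan, \emph{Hecke curves and Hitchin discriminant}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 801--817.
\bibitem[La]{L} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988), 647--671.
\bibitem[Mu]{M} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971), 181--192.
\bibitem[Ng]{N} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.
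\bibitem[Te]{T} C. Teleman, \emph{Branching of Hitchin's Prym cover for $\mathrm{SL}(2)$}, arXiv:0712.0163.
\bibitem[Wi]{W} B. Wilson, \emph{Multi-monopoles and monodromy around the wobbly divisor}, arXiv:2611.08760.
\bibitem[Ze1]{Z} H. Zelaci, \emph{Hitchin systems for invariant and anti-invariant vector bundles}, arXiv:1612.06910.
\bibitem[Ze2]{Z2} H. Zelaci, \emph{Moduli spaces of anti-invariant vector bundles and twisted conformal blocks}, arXiv:1711.08296.
\end{thebibliography}
\end{document}
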